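\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf A tensorial classification of the completely symmetric
superenergy tensors}\\
(Claude. Autonomous unpublished manuscript)
\end{center}

\begin{abstract}
The Bel-Robinson tensor is completely symmetric in four and five
dimensions. It is one instance of Senovilla's superenergy tensor,
which has $2r$ indices and is defined for any tensor with $r$
antisymmetric blocks. We find every class of tensors, defined by
linear index symmetries and trace conditions, whose superenergy
tensor is completely symmetric. The rank, the dimension $n\ge3$ and
the signature are arbitrary. For $r\ge2$ there are, up to Hodge
duals, exactly two families. The first consists of the trace-free
tensors with a rectangular Young diagram of height
$\lfloor n/2\rfloor$. The second exists only for $r=2$, is not
trace-free, and is governed by the Pell equation $y^2-3x^2=1$. It
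contains the curvature tensors of the conformally flat, scalar-flat
metrics in eight dimensions. The same method determines the trace-free
Young tensors for which a Chevreton-type average is completely
symmetric.
\end{abstract}

\section{Introduction}
Since its introduction in 1958~\cite{Bel}, the Bel-Robinson tensor
has served as a positive local measure of the strength of the
gravitational field. In $n$ dimensions consider
\begin{eqnarray}
T_{\alpha\beta\mu\nu}&=&
R_{\alpha\lambda\mu\sigma}R_{\beta}{}^{\lambda}{}_{\nu}{}^{\sigma}
+R_{\alpha\lambda\nu\sigma}R_{\beta}{}^{\lambda}{}_{\mu}{}^{\sigma}
-\frac12g_{\alpha\beta}R_{\mu\lambda\sigma\tau}R_{\nu}{}^{\lambda\sigma\tau}
\nonumber\\
&&-\frac12g_{\mu\nu}R_{\alpha\lambda\sigma\tau}R_{\beta}{}^{\lambda\sigma\tau}
+\frac18g_{\alpha\beta}g_{\mu\nu}
R_{\rho\lambda\sigma\tau}R^{\rho\lambda\sigma\tau}.\label{bel}
\end{eqnarray}
This is the Bel tensor, and it reduces to the Bel-Robinson tensor in
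vacuum. The formula displays only the symmetries
$T_{\alpha\beta\mu\nu}=T_{(\alpha\beta)(\mu\nu)}=T_{\mu\nu\alpha\beta}$.
In a four-dimensional vacuum one has in addition
\begin{equation}
T_{\alpha\beta\mu\nu}=T_{(\alpha\beta\mu\nu)}.\label{sym}
\end{equation}
Spinors make this evident~\cite{Penrose}, and So~\cite{So} gave two
short tensorial proofs.

Both (\ref{bel}) and the Maxwell energy-momentum tensor are cases of
a construction of Senovilla~\cite{Senovilla}. Any tensor $t$ can be
regarded as an $r$-fold $(p_1,\dots,p_r)$-form, that is, a tensor with
$r$ antisymmetric blocks of $p_1,\dots,p_r$ indices. Its basic
superenergy tensor $T\{t\}$ is quadratic in $t$ and has one symmetric
pair of indices for each block.

Complete symmetry has been established in several cases.
Senovilla~\cite[Proposition 6.3]{Senovilla} proved that (\ref{sym})
holds for all Weyl tensors when $n=4,5$ and fails in general when
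$n>5$. He has recently developed the method of that proof
further~\cite{Senovilla2026}. Edgar and H\"oglund~\cite{EH} obtained
the same result from dimensionally dependent identities. Edgar and
Wingbrant~\cite[Theorem 7]{EW} proved complete symmetry for Weyl-like
$(3,3)$-forms with $n\le7$, and they stated the underlying identity
for trace-free $(p,p)$-forms with $n\le2p+1$. In four Lorentzian
dimensions spinors also cover the massless fields of higher
spin~\cite{BL}. For $n=4$, complete symmetry after averaging over the
order of the two pairs is known for the Lanczos potential~\cite{EH}
and for the derivative of a source-free Maxwell field, where the
average is the Chevreton tensor~\cite{BES}.

Can one list all the cases? We do so here, for every rank, every
dimension $n\ge3$ and every signature, without assuming that $t$ is
trace-free or has a Young symmetry. The list has two families. One
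extends the known examples to any number of blocks of any size $p$, in
dimensions $2p$ and $2p+1$. The other is an infinite family of double
forms with nonzero trace, which to our knowledge has not been noticed
before. In particular, (\ref{sym}) holds for a whole class of
non-vacuum metrics in eight dimensions. To show that the list is
exhaustive, we extract two numerical identities from complete symmetry
and solve them in integers. The same method settles the
Chevreton-type question for all trace-free Young tensors.

\section{Technical background}
Let $V$ be a real vector space of dimension $n\ge3$ with a
non-degenerate metric $g$, which identifies vectors with 1-forms. On
$p$-forms put $\langle\phi,\psi\rangle
=\frac1{p!}\phi_{\mu_1\dots\mu_p}\psi^{\mu_1\dots\mu_p}$, and on
$r$-fold forms use the product of these inner products. Extensions to
complex tensors are always bilinear. The exterior product
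$\varepsilon_u=u\wedge{}$ and the contraction $\iota_u$ are adjoint,
and $\varepsilon_u\iota_v+\iota_v\varepsilon_u=g(u,v)$. Define
\begin{equation}
K(u,v):=g(u,v)-\varepsilon_u\iota_v-\varepsilon_v\iota_u
=\iota_v\varepsilon_u-\varepsilon_v\iota_u.\label{K}
\end{equation}
This operator is self-adjoint and symmetric in $u,v$. For non-null
$u$, let $s_u$ denote the action on tensors of the reflection that
reverses $u$. On $p$-forms we have
\begin{equation}
K(u,u)=g(u,u)\,s_u,\qquad
g^{\mu\nu}K(e_\mu,e_\nu)=n-2p.\label{Kprop}
\end{equation}
For two $r$-fold forms set
\begin{equation}
\tau(t,t')(u_1,v_1,\dots,u_r,v_r):=
\langle t',K(u_1,v_1)\otimes\dots\otimes K(u_r,v_r)\,t\rangle .
\label{tau}
\end{equation}
Then $\tau(t,t')=\tau(t',t)$, and the basic superenergy tensor is
\begin{equation}
T\{t\}=\tfrac12(-1)^r\,\tau(t,t).\label{T}
\end{equation}
Operator formulations of this kind are due to Pozo and
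Parra~\cite{PP} and to Senovilla~\cite{Universal}. We take (\ref{T})
as the definition in every signature. Expanding it for a curvature
tensor gives (\ref{bel}).

A \emph{class} is an $O(g)$-invariant linear subspace $H$ of the
$r$-fold $(p_1,\dots,p_r)$-forms. By complete reducibility and the
first fundamental theorem of invariant theory~\cite{Weyl}, $H$ is the
image of a projector built with real coefficients from index
permutations, contractions and multiplications by $g$. Thus the
classes are exactly the subspaces defined by linear index symmetries
and trace conditions.

We make two reductions. First, by polarization, $T\{t\}$ is
completely symmetric for all $t\in H$ if and only if $\tau(t,t')$ is
completely symmetric for all $t,t'$ in the complexification of $H$.
The formula for the projector defines a class in each signature, and
these classes have the same complexification. Hence in the proofs we
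may take $g$ positive definite, with orthonormal basis
$e_1,\dots,e_n$. Second, the Hodge dual anticommutes with reflections,
and therefore with $K(u,v)$. Dualizing one block thus takes classes
to classes and changes $T\{t\}$ at most by a sign. Hence we may assume
$p_i\le n/2$.

For $c_1\ge\dots\ge c_r\ge0$ with $c_1+c_2\le n$, let
$Y(c)=Y(c_1,\dots,c_r)$ be the class of trace-free $r$-fold
$(c_1,\dots,c_r)$-forms that obey the cyclic identities:
antisymmetrizing a block together with one index of a later block
gives zero. The $c_j$ are the column heights of a Young diagram, and
$Y(2,2)$ is the class of Weyl tensors. Double forms are multiplied by
the rule $(\phi\otimes\psi)\wedge(\phi'\otimes\psi')
=(\phi\wedge\phi')\otimes(\psi\wedge\psi')$, and $g^k$ is the $k$th
power of the $(1,1)$-form $g$. We use the following standard
facts~\cite{Weyl,GW,Kulkarni}, with $r\ge2$.
\begin{enumerate}
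\item[(Y1)] Every class is a direct sum of irreducible classes. An
irreducible class of $r$-fold forms is isomorphic, as a representation
of $O(n)$, to exactly one $Y(c_1,\dots,c_r)$, and it remains
irreducible over $\mathbb C$. (At most $r$ columns occur because a
plane rotation has only the weights $0,\pm1$ on each block.)
\item[(Y2)] Dualizing the first block maps $Y(c_1,c_2,\dots,c_r)$
onto $Y(n-c_1,c_2,\dots,c_r)$.
\item[(Y3)] Let $2p\le n$. The only class of $r$-fold
$(p,\dots,p)$-forms isomorphic to $Y(p,\dots,p)$ is $Y(p,\dots,p)$
itself. For $0\le k\le p$, the only class of $(p,p)$-forms isomorphic
to $Y(p-k,p-k)$ is $g^k\wedge Y(p-k,p-k)$.
\item[(Y4)] If $X_{ab}$ generates the rotations of the
$(e_a,e_b)$-plane, then on $Y(c)$
\begin{equation}
-\sum_{a<b}X_{ab}^2=\sum_{j=1}^r c_j(n-c_j+2j-2).\label{casimir}
\end{equation}
On $p$-forms the value is $p(n-p)$.
\end{enumerate}
Put $z_j=(e_{2j-1}+ie_{2j})/\sqrt2$ and
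$\phi_q=z_1\wedge\dots\wedge z_q$, with $\phi_0=1$. If $2c_1\le n$,
the tensor
\begin{equation}
t_c=\phi_{c_1}\otimes\dots\otimes\phi_{c_r}\label{tc}
\end{equation}
is trace-free and obeys the cyclic identities. By (Y1), its
$O(n)$-orbit spans the complexification of $Y(c)$.

We therefore need to know $K$ on null simple forms. Let $N,N'$ be
totally null complex subspaces of equal dimension. Let $\phi,\psi$ be
the exterior products of a basis of $N$ and of a basis of $N'$, and put
\begin{equation}
M(u,v):=\langle\psi,K(u,v)\phi\rangle.\label{M}
\end{equation}
Then the following hold.
\begin{enumerate}
\item[(N1)] $M(u,v)=0$ whenever $u\in N+N'$.
\item[(N2)] If $0\ne\kappa\in N\cap N'$, then
$\langle\phi,\psi\rangle=0$ and $M$ is a multiple of
$\kappa\otimes\kappa$.
\item[(N3)] If $\langle\phi,\psi\rangle\ne0$, then
$V_{\mathbb C}=N\oplus N'\oplus Z$ with $Z=(N+N')^\perp$. If $\Pi$ is
the projector onto $Z$ and $\omega,\omega'\in\Lambda^kZ$, then
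\[
\langle\psi\wedge\omega',K(u,v)(\phi\wedge\omega)\rangle
=\langle\phi,\psi\rangle\,\langle\omega',K(\Pi u,\Pi v)\omega\rangle .
\]
\end{enumerate}

Let us check these. For $u\in N$, both $\varepsilon_u$ and $\iota_u$
annihilate $\phi$, so $K(u,v)\phi=0$ by (\ref{K}). Likewise
$K(u,v)\psi=0$ for $u\in N'$, and self-adjointness gives (N1).

For (N2), write $\phi=\kappa\wedge\hat\phi$ and
$\psi=\kappa\wedge\hat\psi$, with $\hat\phi$ and $\hat\psi$ built from
$N$ and $N'$. Since $\kappa$ is orthogonal to $N+N'$, an inner product
of such forms vanishes if either of them contains the factor $\kappa$.
Hence $\langle\phi,\psi\rangle=0$ and
$\langle\iota_u\psi,\iota_v\phi\rangle
=g(u,\kappa)g(v,\kappa)\langle\hat\phi,\hat\psi\rangle$. This gives
$M=-2\langle\hat\phi,\hat\psi\rangle\,\kappa\otimes\kappa$.

In (N3), the number $\langle\phi,\psi\rangle$ is the determinant of
the pairing between $N$ and $N'$, which gives the decomposition. The
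argument for (N1) applies to $\phi\wedge\omega$ and
$\psi\wedge\omega'$, so only $\Pi u$ and $\Pi v$ contribute. For
$u,v\in Z$ we have $K(u,v)(\phi\wedge\omega)=\phi\wedge K(u,v)\omega$,
and the inner product factorizes because $Z$ is orthogonal to $N+N'$.

We need one more relation, the mean value of a reflection. Let
$\mathrm E$ denote the mean over a standard Gaussian vector
$\xi\in V$. Then on $Y(c_1,\dots,c_r)$
\begin{equation}
\mathrm E\big[\,|\xi|^{2r}s_\xi\big]=l_1l_2\cdots l_r,\qquad
l_j:=n-2c_j+2(j-1).\label{mean}
\end{equation}
This amounts to the value of a character of $O(n)$ at a reflection, a
quantity studied in~\cite{Porod}. We derive it in the form required
here.

The mean commutes with $O(n)$, so it is a scalar. Replacing $c_1$ by
$n-c_1$ changes the sign of $l_1$, and by (Y2) it changes the sign of
$s_\xi$. So we may assume $2c_1\le n$. Now
$\langle\bar t_c,t_c\rangle=1$, and (\ref{Kprop}) together with (N3)
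for $k=0$ gives
\[
\langle\bar t_c,|\xi|^{2r}s_\xi t_c\rangle=Q_1(\xi)\cdots Q_r(\xi),
\]
where $Q_j$ is the sum of the squares of the last $n-2c_j$ coordinates
of $\xi$. The product $f=Q_1\cdots Q_{j-1}$ is homogeneous of degree
$2(j-1)$ in these same coordinates. Integration by parts gives
$\mathrm E[\xi_a^2f]=\mathrm E[f+\xi_a\partial_af]$, and summing over
these coordinates gives $\mathrm E[Q_jf]=l_j\,\mathrm E[f]$. Equation
(\ref{mean}) follows by induction.

\section{Tensorial proof of the classification}
For $r=1$ the tensor $T\{t\}$ is always symmetric. For more blocks the
answer is as follows.

\medskip\noindent{\bf Theorem 1.} {\it Let $r\ge2$ and
$1\le p_i\le n/2$, and let $H$ be a nonzero class of $r$-fold
$(p_1,\dots,p_r)$-forms. Then $T\{t\}$ is completely symmetric for
every $t\in H$ if and only if all the $p_i$ have a common value $p$
and, with $x=n-2p$, one of the following holds:
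\begin{enumerate}
\item[(a)] $x\in\{0,1\}$ and $H=Y(p,\dots,p)$;
\item[(b)] $r=2$ and $H=g^k\wedge Y(p-k,p-k)$, where $1\le k\le p$ and
\begin{equation}
(x+2k+1)^2-3x^2=1.\label{pell}
\end{equation}
\end{enumerate}}

The non-negative solutions of $y^2-3x^2=1$ are given by
$y+x\sqrt3=(2+\sqrt3)^m$, and $y-x$ is always odd. So (b) has
infinitely many solutions,
\[
(x,k)=(4,1),\ (15,5),\ (56,20),\ \dots,
\]
and each occurs for every $p\ge k$, in dimension $n=2p+x$.

\medskip
\emph{Complete symmetry in case (a).} By (\ref{tc}) it suffices to
take $t=\phi^{\otimes r}$ and $t'=\psi^{\otimes r}$, where $\phi,\psi$
belong to totally null $p$-planes $N,N'$. Then
$\tau(t,t')=M^{\otimes r}$. If $N\cap N'\ne0$, then $M$ is a multiple
of some $\kappa\otimes\kappa$ by (N2). If $N\cap N'=0$, then $N+N'$
has codimension $x\le1$, so $M$ has rank at most one by (N1), and the
same conclusion holds. In both cases $\tau(t,t')$ is a multiple of
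$\kappa^{\otimes2r}$, which is completely symmetric.

\medskip
\emph{Complete symmetry in case (b).} Put $q=p-k$ and $d=n-2q=x+2k$.
Then $d\ge2$, and (\ref{pell}) reads $d(d+2)=3x^2$. It suffices to take
\[
t=g^k\wedge(\phi\otimes\phi),\qquad t'=g^k\wedge(\psi\otimes\psi),
\]
with $\phi,\psi$ in the $O(n)$-orbit of $\phi_q$. This orbit is
connected, because the reflection $s_{e_n}$ fixes $\phi_q$. The
analytic function $\langle\phi,\psi\rangle$ equals 1 at
$(\phi_q,\bar\phi_q)$, so it is nonzero on a dense set of pairs. By
continuity we may assume $\langle\phi,\psi\rangle\ne0$.

Choose dual bases $w_j$ of $N$ and $w'_j$ of $N'$, and let $h$ be the
metric of the $d$-dimensional space $Z$. Then
$g=h+\sum_j(w_j\otimes w'_j+w'_j\otimes w_j)$. Each term of the sum has
zero product with both $\phi\otimes\phi$ and $\psi\otimes\psi$, so
$g^k$ may be replaced by $h^k$ in $t$ and $t'$. Applying (N3) to both
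blocks gives
\[
\tau(t,t')(u,v,u',v')=\langle\phi,\psi\rangle^2\,
\langle h^k,K(\Pi u,\Pi v)\otimes K(\Pi u',\Pi v')\,h^k\rangle .
\]
The last factor is an $O(Z)$-invariant tensor on $Z$, symmetric in
each pair. Since $\langle h^k,h^k\rangle=k!^2\binom dk\ne0$, we can
write it as
\begin{equation}
\langle h^k,h^k\rangle\big[a\,h_{\alpha\beta}h_{\mu\nu}
+b\,(h_{\alpha\mu}h_{\beta\nu}+h_{\alpha\nu}h_{\beta\mu})\big].
\label{ab}
\end{equation}
The constants are fixed by (\ref{Kprop}). Insert one unit vector of
$Z$ in all four slots. As reflections of $Z$ fix $h^k$, this gives
$a+2b=1$. Tracing over each pair gives $ad^2+2bd=(d-2k)^2=x^2$. For
$d\ge2$ these two equations have a unique solution, and when
$d(d+2)=3x^2$ it is $a=b=\frac13$. So (\ref{ab}) is completely
symmetric.

\medskip
\emph{Two consequences of complete symmetry.} For the converse,
suppose that $T\{t\}$ is completely symmetric on $H$. Assume first
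that $H$ is irreducible, and isomorphic to $Y(c_1,\dots,c_r)$. Put
$x_i=n-2p_i\ge0$. Let $P$ be the orthogonal projector onto $H$, and
define operators on $H$ by
\[
F(u_1,v_1,\dots,u_r,v_r)
=P\,K(u_1,v_1)\otimes\dots\otimes K(u_r,v_r)\big|_H .
\]
The hypothesis says that $F$ is symmetric in its $2r$ arguments. Since
reflections preserve $H$, we also have $F(u,\dots,u)=|u|^{2r}s_u$.

By Wick's formula, $\mathrm E[F(\xi,\dots,\xi)]$ is the sum of the
$(2r-1)!!$ complete contractions of $F$. By symmetry they are all
equal, and by (\ref{Kprop}) the contraction within the original pairs
is $x_1\cdots x_r$. Comparison with (\ref{mean}) gives the first
identity,
\begin{equation}
l_1l_2\cdots l_r=(2r-1)!!\;x_1x_2\cdots x_r.\label{product}
\end{equation}

For the second identity take orthonormal vectors $u,v$ and put
$u_\theta=u\cos\theta+v\sin\theta$. Let $X$ be the generator of this
rotation acting on all blocks, and $X_{(i)}$ the generator acting on
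block $i$ alone. A reflection in the plane reverses the rotation, so
$s_{u_\theta}=e^{\theta X}s_ue^{-\theta X}=e^{2\theta X}s_u$, and
likewise on each block. Therefore
\begin{eqnarray*}
F(u_\theta,\dots,u_\theta)&=&e^{2\theta X}s_u,\\
F(u,\dots,u,u_\theta,u_\theta,u,\dots,u)&=&Pe^{2\theta X_{(i)}}s_u,
\end{eqnarray*}
where in the second line $u_\theta$ occupies the $i$th pair.
Differentiate twice at $\theta=0$. With $G=F(v,v,u,\dots,u)$, the
symmetry of $F$ gives
\begin{eqnarray*}
2r(2r-1)G-2r\,s_u&=&4X^2s_u,\\
2G-2s_u&=&4PX_{(i)}^2s_u .
\end{eqnarray*}
Eliminating $G$, we obtain on $H$
\begin{equation}
X^2=r(r-1)+r(2r-1)\,PX_{(i)}^2.\label{rot}
\end{equation}
Sum this over the $n(n-1)/2$ coordinate planes. By (Y4),
\[
\sum_jc_j(n-c_j+2j-2)=r(2r-1)\,p_i(n-p_i)-\tfrac12r(r-1)n(n-1).
\]
Now substitute
\begin{gather*}
4c_j(n-c_j+2j-2)=(n+2j-2)^2-l_j^2,\qquad 4p_i(n-p_i)=n^2-x_i^2,\\
\sum_j(n+2j-2)^2=rn^2+2r(r-1)n+\tfrac23r(r-1)(2r-1).
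\end{gather*}
All explicit terms in $n$ cancel, and we are left with
\begin{equation}
l_1^2+\dots+l_r^2=r(2r-1)\Big[x_i^2+\frac23(r-1)\Big]
\qquad\mbox{for each }i.\label{squares}
\end{equation}

\medskip
\emph{Solution of the two identities.} By (\ref{squares}) all the
$x_i$ have a common value $x$, so all the $p_i$ have a common value
$p$. The $l_j$ are integers with the parity of $x$. The conditions on
the $c_j$ give $l_{j+1}\ge l_j+2$ and $l_1+l_2\ge2$, so
$l_2,\dots,l_r$ are positive. By (\ref{product}), $l_1=0$ if $x=0$,
and $l_1\ge1$ if $x>0$. There are four cases.

(i) Let $x\in\{0,1\}$. Then $l_j\ge x+2(j-1)\ge0$ for all $j$. As
$x^2=x$, the squares of these lower bounds add up to the right side of
(\ref{squares}). So all the bounds are attained, which means that
$c_j=p$ for all $j$. By (Y3) we are in case (a).

(ii) Let $x=2$. The numbers $l_j/2$ are distinct positive integers
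with product $(2r-1)!!$. They are therefore odd, and must be
$1,3,\dots,2r-1$. Then (\ref{squares}) becomes
$4(2r+1)=12+2(r-1)$, or $r=1$. This case does not occur.

(iii) Let $x\ge3$ and $r\ge3$. The geometric mean of the $l_j^2$ is at
most their arithmetic mean. Dividing by $x^2\ge9$, we get from
(\ref{product}) and (\ref{squares})
\begin{equation}
A_r:=\big[(2r-1)!!\big]^{2/r}\le\frac{(2r-1)(2r+25)}{27}.\label{amgm}
\end{equation}
However, $A_3=225^{1/3}>6>155/27$ and $A_4=105^{1/2}>10>77/9$. For
$r\ge5$, concavity of the logarithm gives
\[
\sum_{j=1}^r\log(2j-1)\ge\int_0^r\log(2y)\,dy=r\log(2r/e),
\]
so $A_r\ge4r^2/e^2>r^2/2$. This exceeds the right side of
(\ref{amgm}), because $19r^2-96r+50>0$ for $r\ge5$. This case does not
occur either.

(iv) Let $x\ge3$ and $r=2$. The identities read $l_1l_2=3x^2$ and
$l_1^2+l_2^2=6x^2+4$. Hence $l_2=l_1+2$, that is, $c_1=c_2$. Put
$k=p-c_1\le p$, so that $l_1=x+2k$. Then $l_1(l_1+2)=3x^2$ is equation
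(\ref{pell}), and $3x^2>x(x+2)$ forces $k\ge1$. By (Y3) we are in case
(b).

Finally let $H$ be any nonzero class on which $T\{t\}$ is completely
symmetric. Each of its irreducible summands appears in the list just
obtained. For given $n$, $r$ and $p$ that list contains at most one
class, since $x$ determines $k$. So $H$ is irreducible, and Theorem 1
is proved.

\medskip
\emph{The Bel tensor.} Apply Theorem 1 to curvature tensors. For
$n\ge4$ we have $r=p=2$. Case (a) gives $n=4,5$, and the only solution
of (\ref{pell}) with $1\le k\le2$ is $(x,k)=(4,1)$. For $n=3$,
dualizing both blocks gives the Einstein tensor up to sign, and case
(a) requires it to be trace-free. So the nonzero classes of curvature
tensors that satisfy (\ref{sym}) are exactly
\begin{equation}
\begin{array}{ll}
n=3:&R=0,\\
n=4,5:&R_{\alpha\beta}=0,\\
n=8:&C_{\alpha\beta\mu\nu}=0\ \mbox{ and }\ R=0,
\end{array}\label{list}
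\end{equation}
where $C_{\alpha\beta\mu\nu}$ is the Weyl tensor and $R$ the scalar
curvature. An example of the last line is $AdS_4\times S^4$ with equal
radii.

In that line the curvature tensor is $g\wedge S$ with
$S_{\alpha\beta}=R_{\alpha\beta}/6$. For a unit vector $u$,
\[
T(u,u,u,u)=\tfrac12\langle g\wedge S,g\wedge s_uS\rangle
=3\big[\mathrm{tr}\,S^2-4S^2(u,u)+4S(u,u)^2\big],
\]
and complete symmetry then gives
\begin{equation}
T_{\alpha\beta\mu\nu}=\frac13R_{(\alpha\beta}R_{\mu\nu)}
-\frac13g_{(\alpha\beta}R_\mu{}^\lambda R_{\nu)\lambda}
+\frac1{12}g_{(\alpha\beta}g_{\mu\nu)}R_{\lambda\sigma}R^{\lambda\sigma}.
\end{equation}
As an independent check, this is what the general formula
of~\cite[eq.~(16)]{EW} becomes at $n=8$.

\medskip
\emph{The Chevreton average.} Let $\bar T\{t\}$ be the average of
$T\{t\}$ over the $r!$ orderings of its index pairs. The same argument
tells us when this weaker construction is completely symmetric on a
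trace-free Young class. By (Y2) we may assume $c_1\le n/2$.

\medskip\noindent{\bf Theorem 2.} {\it Let $r\ge2$ and
$n/2\ge c_1\ge\dots\ge c_r\ge1$. Then $\bar T\{t\}$ is completely
symmetric for every $t\in Y(c)$ if and only if either all the $c_j$
equal $\lfloor n/2\rfloor$, or $n=2p$ and $c=(p,\dots,p,p-1)$.}

\medskip
For necessity, repeat the derivation of (\ref{rot}) with the average
of $F$ in place of $F$. The only change is that $X_{(i)}^2$ is replaced
by its mean over $i$. So (\ref{squares}) holds with $x_i^2$ replaced by
its mean. Here $x_j=n-2c_j$ and $l_j=x_j+2(j-1)$, and the identity
becomes $(r-1)\sum_jx_j^2=2\sum_j(j-1)x_j$, or
\begin{equation}
\sum_{i<j}\big[x_i^2+x_j(x_j-2)\big]=0.
\end{equation}
If $n$ is odd, each bracket is non-negative and vanishes only for
$x_i=x_j=1$. If $n$ is even, each bracket is non-negative and vanishes
only for $x_i=0$ and $x_j\in\{0,2\}$. These are the stated cases.

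For sufficiency, the first case is Theorem 1(a). In the second case it
suffices by (\ref{tc}) to take $t=\phi^{\otimes(r-1)}\otimes\phi'$ and
$t'=\psi^{\otimes(r-1)}\otimes\psi'$. Here $\phi,\psi$ belong to
totally null $p$-planes $N,N'$, and $\phi',\psi'$ to hyperplanes in
them. Then
\[
\tau(t,t')=M^{\otimes(r-1)}\otimes M',\qquad
M'(u,v)=\langle\psi',K(u,v)\phi'\rangle .
\]
We may assume $M\ne0$. By (N1) and (N2), $N\cap N'$ is then a line,
spanned by a vector $\kappa$. So $N+N'=\kappa^\perp$,
$\langle\phi,\psi\rangle=0$, and $M$ is a multiple of
$\kappa\otimes\kappa$.

For $u\in N$, equation (\ref{K}) gives
$M'(u,v)=\langle v\wedge\psi',u\wedge\phi'\rangle$, where
$u\wedge\phi'$ is a multiple of $\phi$. This vanishes for $v\in N$
because $\iota_v\phi=0$. It vanishes for $v\in N'$ because
$v\wedge\psi'$ is a multiple of $\psi$. The same holds with $N$ and
$N'$ exchanged. Thus $M'$ vanishes on $\kappa^\perp\times\kappa^\perp$,
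and so $M'=\kappa\otimes m+m\otimes\kappa$ for some vector $m$.
Averaging over the orderings of the pairs puts $m$ in each of the $2r$
slots with equal weight, with $\kappa$ in all the others. The result
is completely symmetric, which proves Theorem 2.

For $n=4$ and $c=(2,1)$ this recovers the results on the Lanczos and
Chevreton tensors~\cite{EH,BES}. The next case, $c=(2,2,1)$, contains
$\nabla_\lambda R_{\alpha\beta\mu\nu}$ in vacuum and gives a completely
symmetric tensor of rank six.

\medskip
\emph{The one-quarter identity.} Let $n=2p$ and $r\ge2$. By (N1) and
(N2), for any two totally null $p$-planes either $M=0$ or
$\langle\phi,\psi\rangle=0$. Hence
$\langle t,K(u,v)\otimes1\otimes\dots\otimes1\,t\rangle=0$ on
$Y(p,\dots,p)$, that is,
\begin{equation}
t_{\alpha A}\,t_\beta{}^{A}
=\frac1n\,g_{\alpha\beta}\,t_{\rho A}\,t^{\rho A},
\end{equation}
where $A$ stands for all the remaining indices. This identity is known
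from the work of Lovelock~\cite{Lovelock}. For $r=p=2$ it is the
vacuum relation discussed in~\cite{So}.

\section{Conclusion}
We have determined all classes of tensors whose basic superenergy
tensor is completely symmetric. The four-dimensional Bel-Robinson
tensor is the case $r=p=2$, $x=0$ of Theorem 1. The rectangular family
continues to any number of blocks, in odd as well as even dimensions.
It includes the field strengths of type $Y(2,\dots,2)$ for all integer
spins $r\ge2$ in five dimensions. With three or more blocks there is
nothing else. With two blocks there is also the Pell family, which
accounts for the eight-dimensional entry in (\ref{list}).

The theorem concerns linear classes. An individual tensor outside
these classes may still have a completely symmetric superenergy
tensor, as happens for plane gravitational waves in any dimension. We
have not classified such special tensors, nor the Chevreton average on
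classes other than the $Y(c)$.

\end{document}
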